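% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\document

\topmatter
\title Aposyndesis, filaments, and Menger manifolds
\endtitle

\abstract For every integer $n\geq 1$, a homogeneous curve is
constructed that is $n$-aposyndetic but not $(n+1)$-aposyndetic.
The curve obtained for $n=1$ is aposyndetic and semi-indecomposable,
so an aposyndetic homogeneous curve need not be mutually aposyndetic.
Another homogeneous curve is shown to be neither filament additive
nor filament connected. These examples answer a question of
J.~R.~Prajs and a question of J.~R.~Prajs and K.~Whittington.
\endabstract
\endtopmatter

\heading Introduction
\endheading

A {\it continuum\/} is a nondegenerate, compact, connected metric
space, and a {\it curve\/} is a continuum of dimension one. A space is
{\it homogeneous\/} if its homeomorphism group is transitive. A
continuum $X$ is {\it $n$-aposyndetic\/} if, given a point $x$ and a
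set $F$ of at most $n$ other points, some subcontinuum of $X$ has $x$
in its interior and misses $F$; {\it aposyndetic\/} means
1-aposyndetic. It is {\it mutually aposyndetic\/} if any two points lie
in the interiors of disjoint subcontinua, and {\it
semi-indecomposable\/} if any two subcontinua with nonempty interiors
meet. A subcontinuum $C$ is {\it filament\/} if it has a neighborhood
in which the component containing $C$ has empty interior. The continuum
$X$ is {\it filament additive\/} if the union of two intersecting
filament subcontinua is always filament. It is {\it filament
connected\/} if any two points are joined by a finite chain of filament
subcontinua, each meeting the next.

In 1955, F.~B.~Jones \cite{Jo} proved that a decomposable homogeneous
continuum has a canonical aposyndetic homogeneous quotient. Since then,
aposyndesis has been one of the main tools for classifying homogeneous
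continua. By R.~D.~Anderson \cite{An1, An2}, the locally connected
homogeneous curves are the circle and the Menger curve $\mu$. Further
aposyndetic homogeneous curves were found by J.~H.~Case \cite{Ca} and
J.~T.~Rogers, Jr. \cite{Ro}, and an arcwise connected one that is not
locally connected was found by J.~R.~Prajs \cite{Pr1} (see also
\cite{BDLM}). These curves are inverse limits of finite coverings of
$\mu$.

Mutual aposyndesis was introduced in 1969 by C.~L.~Hagopian \cite{Ha}.
His results show that the product of two pseudo-arcs, which is
homogeneous and aposyndetic, is semi-indecomposable. Prajs \cite{Pr3}
proved an analog of Jones's theorem for mutual aposyndesis, and he
showed that arcwise connected homogeneous continua are mutually
aposyndetic. He asked whether the two notions agree in dimension one
(see \cite{Pr2, Pr3}): is every aposyndetic homogeneous curve mutually
aposyndetic?

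Filament subcontinua were introduced by Prajs and K.~Whittington
\cite{PW1, PW2} to study homogeneous continua that are not locally
connected. The solenoids and the pseudo-arc are filament additive,
whereas the curve of \cite{Pr1} is filament connected. They asked
whether these are the only possibilities (see \cite{PW2, Pr2}): is
every homogeneous continuum either filament additive or filament
connected?

Both questions are answered here in the negative. The method comes from
K.~Kuperberg's construction \cite{Ku} of non-bihomogeneous continua.
There, Menger manifolds are twisted into a grid by a finite cyclic
group, and homology separation \cite{KKT} makes the grid rigid, while
strong local homogeneity keeps it homogeneous. We use homology
separation to restrict subcontinua instead of homeomorphisms. In the
first example, it forces every subcontinuum with interior to contain a
bead of each necklace of a cyclic covering. The second example is a
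grid twisted by a free group. As inverse limits of coverings of $\mu$,
both are closest to the examples of \cite{Ca, Ro, Pr1}; what is new is
the choice of the coverings.

\heading 1. Homology separation
\endheading

The following properties of $\mu$ are due to Anderson \cite{An1, An2}.

\roster
\item $\mu$ is a locally connected curve, and each of its nonempty open
subsets contains a copy of $\mu$. In particular, each such subset
contains a simple closed curve and a figure eight.

\item No connected open subset of $\mu$ is separated by a point.

\item $\mu$ is strongly locally homogeneous: if $U$ is a neighborhood
of $x$, then every point close enough to $x$ is the image of $x$ under
a homeomorphism of $\mu$ that is the identity outside $U$.
\endroster

By a {\it Menger manifold\/} we mean a connected metric space locally
homeomorphic to $\mu$, such as a connected covering space of $\mu$.
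Properties (1) and (2) are local, so they carry over to compact Menger
manifolds. We also use the classical fact that a map from a closed
subset of a curve into a connected finite graph extends over the curve.

Covering space theory is applied only to connected, locally path
connected base spaces. For these, the lifting criterion holds, and two
lifts of a map of a connected space coincide if they agree at one
point. Every covering used below is either constructed explicitly or
obtained from others by fiber products and quotients.

In a Menger curve, an essential cycle lying in an open set $O$ is not
homologous to a cycle lying outside $O$. We need this separation in its
dual form.

\proclaim{Lemma 1} Let $O$ be a nonempty open subset of a compact
Menger manifold $A$, and let $d\geq 2$. There is a connected regular
covering of $A$, with cyclic group of order $d$, that is trivial over
$A-O$. \endproclaim

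\demo{Proof} Choose a simple closed curve $J\subset O$ and a map
$f:A\to S^1$ that equals 1 on $A-O$ and is a homeomorphism on $J$. Put
$$E=\{(x,z)\in A\times S^1\,|\,z^d=f(x)\}.$$
Then $E\to A$ is a cyclic covering of degree $d$, trivial over $A-O$.
Every component of $E$ maps onto $A$ and therefore meets the preimage
of $J$. That preimage is connected, so $E$ is connected.
\qed\enddemo

\proclaim{Lemma 2} Let $O$ be a connected open subset of a compact
Menger manifold, and let $y\in O$. Then $y$ has arbitrarily small
compact neighborhoods $D\subset O$ such that $O-D$ is nonempty and
connected. \endproclaim

\demo{Proof} Let $B$ be a small compact neighborhood of $y$, properly
contained in $O$. By (2), the boundary of $B$ lies in a compact
connected set $T\subset O-\{y\}$. Choose a compact neighborhood
$B'\subset B$ of $y$ missing $T$, and let $R$ be the component of
$O-B'$ containing $T$. Every component of $O-B$ has a limit point in
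the boundary of $B$, so it lies in $R$. Hence $D=O-R$ is compact and
$B'\subset D\subset B$. \qed\enddemo

\proclaim{Lemma 3} Let $E\to\mu$ be a covering, and let $x,x'\in\mu$.
Some homeomorphism of $\mu$ taking $x$ to $x'$ lifts to a homeomorphism
of $E$ that commutes with all covering transformations. \endproclaim

\demo{Proof} The homeomorphisms having such a lift form a group.
Suppose that $h$ is the identity outside a compact subset of an evenly
covered connected open set $U$. Then $h$ belongs to this group: apply
$h$ in every sheet over $U$, and the identity elsewhere. By (3), the
orbits of the group are open. Since $\mu$ is connected, there is only
one orbit. \qed\enddemo

\heading 2. Towers of coverings
\endheading

Fix a prime $p$. A {\it $p$-covering\/} is a connected regular covering
whose group is a finite $p$-group.

\proclaim{Lemma 4} There is a sequence of coverings
$\mu=M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots$ such that each
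$M_j\to\mu$ is a $p$-covering and the following holds. If $E\to M_j$ is
a $p$-covering, then $M_i\to M_j$ factors through $E$ for all
sufficiently large $i$. \endproclaim

\demo{Proof} A finite covering of $\mu$ is trivial over the closures of
finitely many members of a fixed countable base that cover $\mu$. It is
determined by its transition functions, which are continuous maps of
compact metric spaces into a finite group. A compact metric space has
only countably many clopen subsets. Hence $\mu$ has only countably many
finite coverings up to equivalence.

Choose base points, and identify each connected pointed covering with
its subgroup of $\Pi=\pi_1(\mu)$. The intersection of two such
subgroups corresponds to a component of the fiber product. Therefore
there are $p$-coverings $M_j$ whose subgroups
$\Pi=\Pi_0\supset\Pi_1\supset\cdots$ decrease, and such that the
subgroup of every $p$-covering of $\mu$ contains some $\Pi_j$. The
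bonding maps are the pointed ones.

Let $E\to M_j$ be a pointed $p$-covering, with subgroup
$H\subset\Pi_j$. The conjugates of $H$ in $\Pi$ are the subgroups
obtained from $E\to\mu$ by changing the base point of $E$ within its
fiber. There are finitely many of them, and each is a normal subgroup
of $\Pi_j$ of $p$-power index. Their intersection is thus the subgroup
of a $p$-covering of $\mu$, and so it contains $\Pi_i$ for large $i$.
This gives a pointed map $M_i\to E$ over $\mu$. By the uniqueness of
lifts, its composition with $E\to M_j$ is the bonding map.
\qed\enddemo

Let $Z$ be the inverse limit of the sequence $M_j$. It is a curve, and
its projections onto the spaces $M_j$ are surjective. Denote by $z_j$
the image of $z\in Z$ in $M_j$. Each bonding map $M_i\to M_j$ is a
$p$-covering.

\proclaim{Lemma 5} Let $z,z'\in Z$, and let $h$ be a homeomorphism of
$\mu$ with $h(z_0)=z'_0$. Then $h$ lifts to a homeomorphism of $Z$
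taking $z$ to $z'$. \endproclaim

\demo{Proof} The composition of $M_j\to\mu$ with $h^{-1}$ is a
$p$-covering. By Lemma 4, for large $i$ there is a map
$h_{ij}:M_i\to M_j$ over $h$. Since $M_j\to\mu$ is regular, we may
require that $h_{ij}(z_i)=z'_j$, and this determines $h_{ij}$. By
uniqueness, the maps $h_{ij}$ commute with the bonding maps. They
therefore define a map $H:Z\to Z$ over $h$ with $H(z)=z'$.

Define $H'$ in the same way from $h^{-1}$, $z'$, and $z$. The map
$H'\circ H$ is induced by maps $M_l\to M_j$ over the identity that take
$z_l$ to $z_j$. These are the bonding maps, so $H'\circ H$ is the
identity. Likewise, $H\circ H'$ is the identity. \qed\enddemo

The next lemma extends the usual proof that a solenoid is
indecomposable, with Lemma 1 supplying the coverings.

\proclaim{Lemma 6} Every proper subcontinuum of $Z$ has empty
interior. \endproclaim

\demo{Proof} Let $C$ be a proper subcontinuum. For some $j$, the image
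of $C$ in $M_j$ misses a nonempty open set $O$. Suppose that $C$ has
nonempty interior. Then, for some $l\geq j$, it contains the whole
preimage of a point $a\in M_l$. Let $d$ be the degree of $M_l\to M_j$.

By Lemma 1, there is a $p$-covering $E\to M_j$ of degree $e>d$ that is
trivial over $M_j-O$. Choose $i\geq l$ so that $M_i\to M_j$ factors
through $E$, and let $k$ be the degree of $M_i\to M_j$. The image of
$C$ in $E$ is connected and lies over $M_j-O$. It is therefore
contained in one sheet, and it has at most one point in each fiber of
$E\to M_j$. Consequently, the $k/d$ points of $M_i$ over $a$ all have
the same image in $E$. But a fiber of $M_i\to E$ has only $k/e$ points,
a contradiction. \qed\enddemo

\heading 3. Necklaces
\endheading

Fix $n\geq 1$, and take for $p$ a prime that does not divide $n+1$. By
Lemma 1, there is a connected cyclic covering $N\to\mu$ of degree
$n+1$. Form the fiber products
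$$N_j=N\times_\mu M_j,\qquad X=N\times_\mu Z.$$
Then $X$ is the inverse limit of the spaces $N_j$, and $X\to Z$ is a
covering of degree $n+1$. Borrowing the terms of \cite{Ku}, we call the
fibers of $X\to Z$ {\it necklaces\/} and their points {\it beads\/}.

\proclaim{Lemma 7} $X$ is a homogeneous curve. \endproclaim

\demo{Proof} A component of $N_j$ covers both $N$ and $M_j$, whose
degrees over $\mu$ are relatively prime. Its degree over $\mu$ is thus
divisible by their product, so it is all of $N_j$. Hence $X$ is an
inverse limit of curves with surjective bonding maps, and it is a
curve.

Let $(u,z)$ and $(u',z')$ be points of $X$. By Lemma 3, some
homeomorphism $h$ of $\mu$ with $h(z_0)=z'_0$ lifts to $N$. After
composing with a covering transformation, the lift takes $u$ to $u'$.
By Lemma 5, $h$ also lifts to a homeomorphism of $Z$ taking $z$ to
$z'$. The product of the two lifts maps $X$ onto itself. \qed\enddemo

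\proclaim{Lemma 8} Every subcontinuum of $X$ with nonempty interior
contains a bead of every necklace. \endproclaim

\demo{Proof} The map $X\to Z$ is open. By Lemma 6, it takes such a
subcontinuum onto $Z$. \qed\enddemo

On the other hand, neighborhoods of up to $n$ points can be removed at
no cost, because their cycles have copies in a remaining sheet.

\proclaim{Lemma 9} Let $F\subset N_j$ have at most $n$ points, and let
$x\in N_j-F$. There is an open set $V\subset N_j$ such that $x\in V$,
$\overline V\cap F=\emptyset$, and the preimage of $V$ in $N_i$ is
connected for every $i\geq j$. \endproclaim

\demo{Proof} Let $q:N_j\to M_j$ be the projection, a covering of degree
$n+1$. Choose pairwise disjoint, connected, evenly covered open
neighborhoods of the points of $q(F)$. For $y\in F$, let $O_y$ be the
sheet that contains $y$. The sets $O_y$ are pairwise disjoint. Since
there are at most $n$ of them, each set $q(O_y)$ has a sheet $O'_y$
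disjoint from all of them.

By Lemma 2, choose a compact neighborhood $D_y\subset O_y$ of $y$,
missing $x$, with $O_y-D_y$ nonempty and connected. Put
$$V=N_j-\bigcup_{y\in F}D_y.$$
Then $x\in V$ and $\overline V\cap F=\emptyset$. The set $V$ is
connected. Indeed, in a separation of $V$ each $O_y-D_y$ would lie on
one side, and adding $O_y$ to that side would give a separation of
$N_j$.

The preimage of $V$ in $N_i$ is the pullback of $M_i\to M_j$ by $q|V$.
Suppose that it is not connected. Then the monodromy of $\pi_1(V)$ is a
proper subgroup of the group $G$ of $M_i\to M_j$. As $G$ is a finite
$p$-group, this subgroup lies in a normal subgroup $H$ of index $p$.
Thus $E=M_i/H$ is a connected regular covering of $M_j$ of degree $p$,
and $q|V$ has a lift $g:V\to E$.

Let $y\in F$. Since $O'_y\subset V$, the restriction of $g$ to $O'_y$
gives a section $s$ of $E$ over $q(O_y)$. Then $s\circ q$ is a lift of
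$q|O_y$. After composing with a covering transformation, this lift
agrees with $g$ at one point of the connected set $O_y-D_y$, and hence
on all of that set. So $g$ extends over each $O_y$ to a lift
$N_j\to E$ of $q$. This lift is a covering of connected spaces.
Therefore $p$ divides $n+1$, contrary to the choice of $p$.
\qed\enddemo

\proclaim{Theorem 1} For every integer $n\geq 1$, there is a
homogeneous curve that is $n$-aposyndetic, is not $(n+1)$-aposyndetic,
and does not contain $n+1$ pairwise disjoint subcontinua with nonempty
interiors. In particular, there is an aposyndetic homogeneous curve
that is semi-indecomposable, and hence not mutually aposyndetic.
\endproclaim

\demo{Proof} By Lemma 7, $X$ is a homogeneous curve. Let $x\in X$, and
let $F\subset X-\{x\}$ have at most $n$ points. Choose $j$ so that the
image of $x$ in $N_j$ is not in the image of $F$, and apply Lemma 9 to
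these images. Coverings are open maps, so the preimage of $\overline V$
in $N_i$ is the closure of the preimage of $V$, and it is connected.
Hence the preimage of $\overline V$ in $X$ is a continuum. It has $x$
in its interior and misses $F$. Thus $X$ is $n$-aposyndetic.

A necklace has $n+1$ points, and by Lemma 8 no subcontinuum with
nonempty interior misses it. So $X$ is not $(n+1)$-aposyndetic.
Finally, $n+1$ pairwise disjoint subcontinua with nonempty interiors
would together contain every bead of every necklace. They would
partition $X$, which is connected. \qed\enddemo

\heading 4. Grids
\endheading

Let $\Gamma$ be the free group on two generators $\alpha$ and $\beta$.
The group that twists the next example is provided by an elementary
form of strong approximation (compare \cite{MVW}). We use four standard
facts. In (b) and (c), $p\geq 5$ is a prime and $S$ is the simple group
$PSL_2({\Bbb F}_p)$.

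\roster
\item"(a)" For every integer $t\geq 2$, the homomorphism
$\rho_t:\Gamma\to SL_2({\Bbb Z})$ given by
$$\rho_t(\alpha)=\pmatrix 1&t\\0&1\endpmatrix,\qquad
\rho_t(\beta)=\pmatrix 1&0\\t&1\endpmatrix$$
is injective \cite{Br}.

\item"(b)" Every proper subgroup of $S$ is metabelian or is isomorphic
to $A_4$, $S_4$, or $A_5$ (L.~E.~Dickson; see \cite{Hu}, II.8.27).

\item"(c)" Every automorphism of $S$ is conjugation by an element of
$GL_2({\Bbb F}_p)$ \cite{SW}. It therefore preserves the square of the
trace.

\item"(d)" If a group maps onto finitely many nonabelian finite simple
groups with pairwise different kernels, then it maps onto their product
\cite{Hal}.
\endroster

The trivial group counts as cyclic. Given $\phi:\Gamma\to K$ and a
subgroup $\Delta\subset\Gamma$, write $\overline\Delta$ for the closure
of $\phi(\Delta)$.

\proclaim{Lemma 10} There are a product $K=\prod_{i\geq 1}G_i$ of
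finite groups and a homomorphism $\phi:\Gamma\to K$ with dense image
such that:
\roster
\item if $\Delta\subset\Gamma$ is a noncyclic subgroup, then
$\overline\Delta$ is open in $K$;

\item if $\Delta_1,\dots,\Delta_k\subset\Gamma$ are cyclic subgroups
and $\kappa_0,\dots,\kappa_k\in K$, then the compact set
$\kappa_0\overline\Delta_1\kappa_1\cdots\overline\Delta_k\kappa_k$ has
empty interior.
\endroster
\endproclaim

\demo{Proof} List the noncyclic subgroups of $\Gamma$ with two
generators as $\Lambda_1=\Gamma,\Lambda_2,\dots$. Every noncyclic
subgroup of $\Gamma$ contains one of them. Each $\Lambda_l$ is free of
rank two, so its second derived subgroup contains an element
$w_l\neq 1$. Both exponent sums of $w_l$ vanish. Hence $w_l$ is
conjugate to a word
$\alpha^{e_1}\beta^{f_1}\cdots\alpha^{e_m}\beta^{f_m}$ with $m\geq 1$
and all exponents nonzero. The trace $\tau_l(t)$ of $\rho_t(w_l)$ is
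then a polynomial with leading term $e_1f_1\cdots e_mf_m\,t^{2m}$, so
$\tau_l^2$ is strictly increasing for large $t$. By (a), the matrix
$\rho_t(w_l^{60})$ has infinite order for $t\geq 2$, and in particular
it is not $\pm I$.

For each $i$, choose a set $T_i$ of $i$ integers $t\geq 2$ on which
each of $\tau_1^2,\dots,\tau_i^2$ is injective. Then choose primes
$5\leq p_1<p_2<\cdots$ so large that, for all $l\leq i$, modulo $p_i$:
\roster
\item"(i)" the values $\tau_l(t)^2$, $t\in T_i$, are distinct;
\item"(ii)" none of the matrices $\rho_t(w_l^{60})$, $t\in T_i$, is
$\pm I$.
\endroster
Let $S_i=PSL_2({\Bbb F}_{p_i})$ and $G_i=(S_i)^{T_i}$. The coordinates
of $\phi$ are the reductions $\rho_{i,t}:\Gamma\to S_i$ of $\rho_t$,
where $t\in T_i$.

Let $l\leq i$ and $t\in T_i$. By (ii), the group
$\rho_{i,t}(\Lambda_l)$ is not metabelian, and its exponent does not
divide 60. By (b), it equals $S_i$. If two of these surjections of
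$\Lambda_l$ had the same kernel, their targets would have the same
order, so they would have the same index $i$. They would then differ by
an automorphism of $S_i$, which (c) and (i) exclude. By (d), the
compact group $\overline\Lambda_l$ projects onto $\prod_{i\geq l}G_i$.
It thus has finite index in $K$, and it is open. This proves (1), and
the case $l=1$ shows that $\phi(\Gamma)$ is dense.

The order of every element of $G_i$ divides $|S_i|$. The set in (2)
therefore projects onto at most $|S_i|^k$ elements of $G_i$, which is
less than $|G_i|=|S_i|^i$ when $i>k$. A nonempty open subset of $K$
projects onto $G_i$ for all large $i$. This proves (2). \qed\enddemo

Choose a figure eight $W=J_\alpha\cup J_\beta$ in $\mu$, and identify
$\pi_1(W)$ with $\Gamma$ so that the circles $J_\alpha$ and $J_\beta$
represent $\alpha$ and $\beta$. Let $r:\mu\to W$ be a retraction, and
let $L\to\mu$ be the pullback by $r$ of the universal covering of $W$.
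The preimage of $W$ in $L$ is a tree, and it meets every component of
$L$. So $L$ is a Menger manifold, on which $\Gamma$ acts by covering
transformations. The {\it grid\/} is the quotient space
$$Y=(L\times K)/\Gamma,\qquad g(x,\kappa)=(gx,\phi(g)\kappa).$$
Denote by $[x,\kappa]$ the point of $Y$ represented by $(x,\kappa)$.

\proclaim{Lemma 11} $Y$ is a homogeneous curve. \endproclaim

\demo{Proof} $Y$ is a locally trivial bundle over $\mu$ with fiber the
Cantor set $K$, so it is compact, metrizable, and one-dimensional.
Since $[x,\phi(g)]=[g^{-1}x,1]$, the image of $L\times\{1\}$ is dense,
and $Y$ is connected.

The homeomorphisms $[x,\kappa]\mapsto[x,\kappa\lambda]$, $\lambda\in K$,
act transitively on each fiber. A lift $\tilde h:L\to L$ given by
Lemma 3 induces the homeomorphism
$[x,\kappa]\mapsto[\tilde h(x),\kappa]$, and these homeomorphisms take
any fiber to any other. \qed\enddemo

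For $j\geq 0$, let
$$K_j=\prod_{i>j}G_i,\qquad \Gamma_j=\phi^{-1}(K_j),\qquad
L_j=L/\Gamma_j.$$
Since $\phi(\Gamma)$ is dense, every point of $Y$ can be written as
$[x,\kappa]$ with $\kappa\in K_j$. Sending it to the orbit $\Gamma_jx$
defines a map $q_j:Y\to L_j$. These maps represent $Y$ as the inverse
limit of the finite coverings $L_j$ of $\mu=L_0$.

\definition{Definition} Let $V\subset L_j$ be a nonempty connected open
set, and let $\widetilde V$ be a component of its preimage in $L$. The
{\it group of $V$\/} is
$\Delta=\{g\in\Gamma_j\,|\,g\widetilde V=\widetilde V\}$. It is
determined by $V$ up to conjugacy. \enddefinition

\proclaim{Lemma 12} The components of $q_j^{-1}(V)$ are the images of
the sets $\widetilde V\times\overline\Delta\kappa$, $\kappa\in K_j$. A
subcontinuum $C$ of $Y$ is filament if and only if, for some $j$, the
set $q_j(C)$ has a connected open neighborhood whose group is cyclic.
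\endproclaim

\demo{Proof} Every point of $q_j^{-1}(V)$ has a representative in
$\widetilde V\times K_j$, unique up to the action of $\Delta$. Hence
$[x,\kappa]\mapsto\overline\Delta\kappa$ is a well defined, continuous,
open map of $q_j^{-1}(V)$ onto the totally disconnected coset space
$\overline\Delta\backslash K_j$. Its fiber over $\overline\Delta\kappa$
is the image of $\widetilde V\times\overline\Delta\kappa$. This fiber
is connected, because the image of $\widetilde V\times\{\kappa\}$ is
dense in it. This proves the first statement.

By Lemma 10, the components of $q_j^{-1}(V)$ are open if $\Delta$ is
noncyclic, and they have empty interiors if $\Delta$ is cyclic. Every
neighborhood of $C$ contains a set $q_j^{-1}(V)$, where $V$ is a
connected open neighborhood of $q_j(C)$. The second statement follows.
\qed\enddemo

\proclaim{Lemma 13} $Y$ is not filament additive. \endproclaim

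\demo{Proof} Let $x_0\in L$ be the base point over the vertex of $W$.
Let $\ell_\alpha$ and $\ell_\beta$ be the lines through $x_0$ that
cover $J_\alpha$ and $J_\beta$. They are invariant under $\alpha$ and
$\beta$, respectively. Denote by $C_\alpha$ and $C_\beta$ the closures
in $Y$ of the images of $\ell_\alpha\times\{1\}$ and
$\ell_\beta\times\{1\}$. These continua meet at $[x_0,1]$.

Pick a point $w\in J_\beta-J_\alpha$, and let $V$ be the component of
$r^{-1}(W-\{w\})$ that contains $J_\alpha=q_0(C_\alpha)$. The group of
$V$ is conjugate to a subgroup of $\pi_1(W-\{w\})$, which is cyclic. By
Lemma 12, $C_\alpha$ is filament. So is $C_\beta$, by symmetry.

Now let $j$ be arbitrary, and let $V\subset L_j$ be a connected open
neighborhood of $q_j(C_\alpha\cup C_\beta)$. The component
$\widetilde V$ through $x_0$ contains $\ell_\alpha\cup\ell_\beta$. If
$m$ is the order of $\Gamma/\Gamma_j$, then $\alpha^m$ and $\beta^m$
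belong to $\Gamma_j$ and preserve $\widetilde V$. The group of $V$ is
therefore noncyclic. By Lemma 12, $C_\alpha\cup C_\beta$ is not
filament. \qed\enddemo

\proclaim{Lemma 14} $Y$ is not filament connected. \endproclaim

\demo{Proof} Let $C$ be a filament subcontinuum. By Lemma 12, $C$ lies
in the image of $L\times\overline\Delta\kappa$ for some cyclic subgroup
$\Delta\subset\Gamma$ and some $\kappa\in K$. If $[x,\lambda]$ and
$[x',\lambda']$ belong to $C$, then both $\lambda$ and $\lambda'$ lie
in $\phi(\Gamma)\overline\Delta\kappa$, and so
$$\lambda'\in\phi(\Gamma)\,\overline\Delta\,\phi(\Gamma)\,\lambda.$$
Consequently, if a chain of $k$ filament subcontinua joins $[x_0,1]$ to
$[x_0,\lambda]$, then
$$\lambda\in\phi(g_0)\overline\Delta_1\phi(g_1)\cdots
\overline\Delta_k\phi(g_k)$$
for some $g_0,\dots,g_k\in\Gamma$ and some cyclic subgroups
$\Delta_1,\dots,\Delta_k$ of $\Gamma$. As $k$ and these data vary, only
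countably many sets appear on the right. By Lemma 10, each is closed
and nowhere dense in $K$. By the Baire theorem, some $\lambda\in K$
lies in none of them. \qed\enddemo

Lemmas 11, 13, and 14 give the second result.

\proclaim{Theorem 2} There is a homogeneous curve that is neither
filament additive nor filament connected. \endproclaim

\remark{Remark} Filament connectedness could also be taken to mean that
any two points lie in a single filament subcontinuum. That condition is
stronger than the one used here, so Theorem 2 holds for it as well.
\endremark

\remark{Remark} The curves of Theorem 1 are aposyndetic finite covering
spaces of the curves $Z$, which are indecomposable by Lemma 6. This
suggests the first question below. \endremark

\definition{Question 1} Suppose that an aposyndetic homogeneous curve
fails to be $n$-aposyndetic for some $n$. Must it admit a finite-to-one
open map onto an indecomposable curve? \enddefinition

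\definition{Question 2} Is there an aposyndetic, semi-indecomposable,
homogeneous curve that is $n$-aposyndetic for every $n$?
\enddefinition

\Refs
\widestnumber\key{BDLM}

\ref\key An1 \by R. D. Anderson \paper A characterization of the
universal curve and a proof of its homogeneity \jour Ann. of Math.
\vol 67 \yr 1958 \pages 313--324 \endref

\ref\key An2 \by R. D. Anderson \paper One-dimensional continuous
curves and a homogeneity theorem \jour Ann. of Math. \vol 68 \yr 1958
\pages 1--16 \endref

\ref\key Br \by J. L. Brenner \paper Quelques groupes libres de
matrices \jour C. R. Acad. Sci. Paris \vol 241 \yr 1955 \endref

\ref\key BDLM \by N. Brodskiy, J. Dydak, B. LaBuz, and A. Mitra
\paper Group actions and covering maps in the uniform category
\paperinfo arXiv:0802.4304 \endref

\ref\key Ca \by J. H. Case \paper Another 1-dimensional homogeneous
continuum which contains an arc \jour Pacific J. Math. \vol 11
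\yr 1961 \endref

\ref\key Ha \by C. L. Hagopian \paper Mutual aposyndesis
\jour Proc. Amer. Math. Soc. \vol 23 \yr 1969 \endref

\ref\key Hal \by P. Hall \paper The Eulerian functions of a group
\jour Quart. J. Math. \vol 7 \yr 1936 \endref

\ref\key Hu \by B. Huppert \book Endliche Gruppen I \publ Springer
\yr 1967 \endref

\ref\key Jo \by F. B. Jones \paper On a certain type of homogeneous
plane continuum \jour Proc. Amer. Math. Soc. \vol 6 \yr 1955 \endref

\ref\key Ku \by K. Kuperberg \paper Bihomogeneity and Menger manifolds
\paperinfo arXiv:math/9804085 \endref

\ref\key KKT \by K. Kuperberg, W. Kuperberg, and W. R. R. Transue
\paper Homology separation and 2-homogeneity \inbook Continua
(Cincinnati, 1994) \publ Dekker \yr 1995 \endref

\ref\key MVW \by C. R. Matthews, L. N. Vaserstein, and B. Weisfeiler
\paper Congruence properties of Zariski-dense subgroups I
\jour Proc. London Math. Soc. \vol 48 \yr 1984 \endref

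\ref\key Pr1 \by J. R. Prajs \paper A homogeneous arcwise connected
non-locally-connected curve \jour Amer. J. Math. \vol 124 \yr 2002
\endref

\ref\key Pr2 \by J. R. Prajs \paper Thirty open problems in the theory
of homogeneous continua \inbook Open Problems in Topology II
\publ Elsevier \yr 2007 \endref

\ref\key Pr3 \by J. R. Prajs \paper Mutually aposyndetic decomposition
of homogeneous continua \jour Canad. J. Math. \vol 62 \yr 2010 \endref

\ref\key PW1 \by J. R. Prajs and K. Whittington \paper Filament sets
and homogeneous continua \jour Topology Appl. \vol 154 \yr 2007 \endref

\ref\key PW2 \by J. R. Prajs and K. Whittington \paper Filament
additive homogeneous continua \jour Indiana Univ. Math. J. \vol 56
\yr 2007 \endref

\ref\key Ro \by J. T. Rogers, Jr. \paper An aposyndetic homogeneous
continuum that is not locally connected \jour Houston J. Math. \vol 9
\yr 1983 \endref

\ref\key SW \by O. Schreier and B. L. van der Waerden \paper Die
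Automorphismen der projektiven Gruppen \jour Abh. Math. Sem. Univ.
Hamburg \vol 6 \yr 1928 \endref

\endRefs

\enddocument
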